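# Vortons and three-dimensional skyrmions of every charge in Bose–Einstein condensates: creation from domain walls and stability for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vortons, or three-dimensional skyrmions, in the full Gross–Pitaevskii equations of a uniform, repulsive two-component condensate. We derive an exact rule for the skyrmion number created when a wall–anti-wall pair with stretched vortices starts to annihilate. We then prove that every nonzero skyrmion number is carried by a family of travelling vortons that is nonlinearly stable for all time, with no symmetry imposed on the perturbations. The protection comes from an energy barrier that does not shrink as the ring grows. The result covers all miscible and $SU(2)$ symmetric mixtures and an open range of phase-separated ones. The cooling from the annihilation product to the stable vorton is not treated.

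## I. Introduction

A vortex in one condensate can bind a second condensate in its core [1]. If the vortex forms a loop along which the bound phase winds, it is a vorton [2]. In two-component Bose–Einstein condensates (BECs), vortons have the topology of three-dimensional (3D) skyrmions [3–5].

Nitta, Kasamatsu, Tsubota and Takeuchi proposed to make them by annihilating two domain walls joined by vortices [6]. They argued in a sigma model that a loop surrounding $n$ stretched vortices is twisted $n$ times, and they simulated the case $n=1$. They expected the vorton to resist shrinking and to propagate. Topology does not guarantee this. The Gross–Pitaevskii (GP) equations allow both components to vanish at one point, and the skyrmion number can then jump.

Other creation schemes have been simulated, with lifetimes that are often finite [7]. Stability has been studied by thin-ring approximations and by numerics in traps [8]. At constant total density, Battye, Cooper and Sutcliffe found stable skyrmions of charges 1 and 2 numerically, together with moving branches at fixed momentum [5]. For higher charges they imposed axial symmetry and left general perturbations open. Kaneda and Saito found a numerically stable moving skyrmion for $SU(2)$ symmetric interactions [9]. Rigorous results are available for one-component vortex rings [10–12] and for one-dimensional dark–bright solitons [13]. We know of no proof that a 3D skyrmion of the two-component GP equations is stable.

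In this paper we give such a proof, for every charge. At each large momentum there are stable vortons of radius $R$ with all charges up to a constant times $\sqrt R/\ln R$. No trap, symmetry or constant-density approximation is used. We also turn the counting rule of Ref. [6] into an exact statement about the GP dynamics. We minimize the energy within a topological sector, as was done for persistent currents in ring-shaped domains [14]. Here the ring is the vortex core itself, which can move, bend or empty.

Section II introduces the system, and Sec. III treats the annihilation. Section IV shows that large vortex rings of low energy have filled cores and a conserved skyrmion number. Section V constructs the stable vortons. Section VI summarizes the results and their limits.

## II. System

### A. Gross–Pitaevskii energy functional

Write $\Psi=(\Psi_1,\Psi_2)=(\psi,\phi)$, $\eta=1-|\psi|^2$ and $x=(a,z)\in\mathbb R^2\times\mathbb R$. In the healing units of the first component,

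$$
\begin{aligned}
i\partial_t\psi&=-\Delta\psi-\eta\psi+\alpha|\phi|^2\psi,\\
i\partial_t\phi&=-\kappa\Delta\phi+(\lambda-\alpha\eta)\phi+\beta|\phi|^2\phi,
\end{aligned}\tag{1}
$$

with $\Psi\to\Psi_\infty=(1,0)$ at infinity. The constants $\alpha=g_{12}/g_{11}$, $\beta=g_{22}/g_{11}$ and $\kappa=m_1/m_2$ are positive, and $\lambda=\alpha-\mu_2/\mu_1$. Phase separation means $\alpha>\sqrt\beta$. The energy is

$$
F=\int e,\qquad e=|\nabla\psi|^2+\kappa|\nabla\phi|^2+W,\qquad
W=\tfrac12\eta^2+(\lambda-\alpha\eta)|\phi|^2+\tfrac\beta2|\phi|^4 .
$$

We write $F(\Psi;B)$ for the energy in a region $B$.

The weakest binding of $\phi$ to an empty core is

$$
\lambda_*=\inf_\psi\ \sup_{\|\zeta\|_2=1}\int\left(\alpha\eta\zeta^2-\kappa|\nabla\zeta|^2\right).
$$

Here $\zeta\in C_c^\infty$ is real, and $\psi$ runs over the bounded solutions of $\Delta\psi+\eta\psi=0$ on $\mathbb R^3$ with $\psi(0)=0$. We assume throughout that

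$$
\max(0,\alpha-\sqrt\beta)<\lambda<\lambda_* .\tag{2}
$$

This is a form of Witten's condition [1] that $\phi$ condenses in the core but not in the bulk. Changing $\lambda$ only multiplies $\phi$ by a time-dependent phase. The sole restriction on the mixture is therefore $\alpha-\sqrt\beta<\lambda_*$.

**Lemma 1.** *One has $\lambda_*>0$ and $\lambda_*\ge\alpha-\sqrt{3\alpha\kappa}$.*

*Proof.* The maximum principle gives $0\le\eta\le1$. Also $|\nabla\psi|^2\le\eta$ [15]. Indeed, $\Pi=|\nabla\psi|^2-\eta$ satisfies

$$\Delta\Pi=2|\nabla^2\psi|^2+|\nabla\eta|^2+2|\psi|^2\Pi .$$

A positive supremum of $\Pi$ would be attained by a limit of translates of $\psi$. For that limit $\Pi$ would be constant, which forces $\psi=0$ and $\Pi=-1$.

The ellipticity theorem of Bethuel, Brezis and Orlandi [16] states, after rescaling, that $\psi(0)=0$ implies

$$\int_{B_r}\left(|\nabla\psi|^2+\tfrac12\eta^2\right)\ge c_0\,r\ln r\qquad(r\ge r_*),$$

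with universal $c_0,r_*>0$. Hence $\int_{B_r}\eta\ge\frac23c_0r\ln r$. A cutoff equal to 1 on $B_r$ and supported in $B_{2r}$ has gradient energy $O(r)$. A fixed large $r$ gives $\lambda_*>0$.

Next, $\Delta|\psi|^2=2|\nabla\psi|^2-2\eta|\psi|^2\le2$, so the spherical mean of $|\psi|^2$ is at most $r^2/3$. Testing with the ground state of $-\kappa\Delta+\alpha r^2/3$ gives the second bound. ∎

Thus (2) can be met whenever $\alpha\le\sqrt\beta$, and whenever $\beta>3\alpha\kappa$. Since $\lambda_*$ is nondecreasing in $\alpha$, it can also be met for sufficiently weak phase separation at any $\beta$ and $\kappa$.

Below, $C$ denotes constants depending only on $\alpha,\beta,\kappa,\lambda$. Choose $\lambda'<\lambda$ satisfying (2). Then $\lambda-\alpha\eta\ge(\lambda-\lambda')-(\alpha-\lambda')\eta$ and $0<\alpha-\lambda'<\sqrt\beta$. It follows that

$$
C^{-1}W\le\eta^2+|\phi|^2+|\phi|^4\le CW .\tag{3}
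$$

### B. Momentum

Let $\mathcal H$ be the set of fields with $F<\infty$ and $\Psi-\Psi_\infty\in L^6$. It has linear coordinates, similar to those of Ref. [17]. Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1-\sqrt{1-v^2}$ near $v=0$, and set

$$v=\operatorname{Im}\psi,\qquad u=\operatorname{Re}\psi-1+\chi(v),\qquad U=(u,v,\phi).$$

Near $\psi=1$, the quantities $|u|$ and $|\eta|$ are comparable. Elsewhere both are $O(|\psi-1|^3)$. By Sobolev's inequality, $U$ identifies $\mathcal H$ with the Hilbert space $H^1\times\dot H^1\times H^1$. There $F$ is continuous and $\|U\|^2\le C(F+F^3)$. We measure distances in this norm.

The momentum along $z$ is

$$
P=\int\left[2u\,\partial_zv+\operatorname{Im}(\bar\phi\,\partial_z\phi)\right],\qquad |P|\le C(F+F^2).\tag{4}
$$

It equals $\operatorname{Im}\int\bar\Psi\cdot\partial_z\Psi$ when $U$ has compact support. By density,

$$
P(\Psi+\Phi)-P(\Psi)=\operatorname{Im}\int\bar\Phi\cdot\partial_z(2\Psi+\Phi)\qquad(\Phi\in H^1).\tag{5}
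$$

Let $F_\perp$ and $F_z$ be the transverse and longitudinal gradient energies. The transverse dilation $\Psi(a/\sqrt s,z)$ acts by

$$
P\mapsto sP,\qquad F\mapsto F+(s-1)(F-F_\perp).\tag{6}
$$

The initial value problem is solved as for one component [18]. Subtracting a mollification of the initial $\psi$ leaves an $H^1$-subcritical Schrödinger system with smooth bounded coefficients. Its solutions conserve $F$ and $P$. By (3), the $L^2$ norm of the remainder grows at most linearly. Solutions therefore exist for all time and are continuous in $\mathcal H$.

### C. Skyrmion number

Suppose $\Psi$ is continuous, never vanishes and tends to $\Psi_\infty$. Its skyrmion number $Q(\Psi)$ is the degree of $\Psi/|\Psi|:S^3\to S^3$. It counts the points where $\phi=\operatorname{Im}\psi=0$ and $\operatorname{Re}\psi<0$. We fix the orientation by weighting each point with the local degree of $(\operatorname{Re}\phi,\operatorname{Im}\phi,-\operatorname{Im}\psi)$.

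One can instead count preimages of a point $(0,e^{i\theta})$. This shows that $Q$ is the total winding of $\arg\phi$ along the suitably oriented vortex lines of $\psi$ (compare Ref. [19]). If $0$ is not a regular value of $\psi$, a nearby regular value is used.

## III. Wall–anti-wall annihilation with stretched vortices

We take a bounded version of the configuration of Ref. [6]. A layer of $\phi$ surrounds a nodal surface $\Sigma$ of $\psi$. The phase of $\psi$ is $\pi/2$ just below $\Sigma$ and $-\pi/2$ just above it, and it returns to zero far away without winding. Vortices of $\phi$ cross $\Sigma$ at points $x_1,\dots,x_k$. We use only the following properties of the initial field $\Psi^0$:

- $\Psi^0-\Psi_\infty\in C_c^\infty$ and $\operatorname{Re}\psi^0\ge0$.
- $\Psi^0$ vanishes only at the points $x_j$.
- Near $x_j$ one has $\psi^0=-ih$, with $h$ real and $\partial_zh>0$.
- On $\Sigma=\{h=0\}$, seen from above, $\phi^0$ winds $n_j$ times around $x_j$.

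**Theorem 1.** *Suppose that $T_j=\Delta h(x_j)\ne0$ for every $j$. For all small $t>0$, the solution of (1) vanishes nowhere and*

$$
Q(\Psi(t))=\sum_{j:\,T_j<0}n_j .\tag{7}
$$

*Proof.* The solution is smooth. Where $\psi^0=-ih$, Eq. (1) gives

$$\operatorname{Re}\psi(t)=t\left[\Delta h+(\eta^0-\alpha|\phi^0|^2)h\right]+O(t^2).$$

For small $t>0$ this has the sign of $T_j$ on a fixed small ball $B_j$ about $x_j$. Outside these balls $|\Psi^0|$ is bounded below, and $\Psi(t)-\Psi^0=O(t)$ uniformly. So $\Psi(t)$ has no zero.

Take smooth functions $\zeta_j$, positive in $B_j$ and zero outside, and put

$$\Psi'=\Psi^0+\sum_j\operatorname{sgn}(T_j)\,(\zeta_j,0).$$

The same two observations show that the segment from $\Psi'$ to $\Psi(t)$ avoids zero. The points counted by $Q(\Psi')$ are exactly the $x_j$ with $T_j<0$. At such a point, the local degree of $(\operatorname{Re}\phi^0,\operatorname{Im}\phi^0,h)$ is $n_j$. ∎

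If $h$ is an odd function of the signed distance to $\Sigma$, then $T_j$ is proportional to the mean curvature. It is negative where $\Sigma$ is a bowl opening upward. The two kinds of holes in Ref. [6] then correspond to the two signs of the curvature. Bending the pair selects which vortices contribute, so any charge can be produced.

The pair also carries momentum. Suppose that $\psi^0$ is imaginary and monotone across the layer, that $|\psi^0|=1$ outside it, and that $\arg\phi^0$ does not depend on $z$. On a vertical line through the layer, $\psi^0$ then traces the boundary of a half disc. By (4), the momentum is $\pi$ per unit of projected area, apart from the rim. A wide pair therefore decays at large momentum, which is the regime studied next.

## IV. Vortex rings at large momentum

### A. Minimal energy

Define the minimal energy and the conserved excess energy by

$$f(p)=\inf\{F:P=p\},\qquad D(\Psi)=F(\Psi)-f(P(\Psi))\ge0 .$$

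Put $p=2\pi^2R^2$, $L=\ln R$ and $c_p=f(p)/p$. Error terms refer to $p\to\infty$ and are uniform over the fields considered.

The function $f$ is concave on $[0,\infty)$, by the reflection argument of Ref. [11]. Given $p',p''>0$, cut a field of momentum $(p'+p'')/2$ by a vertical plane with momentum $p'/2$ on one side. Reflecting each side gives fields of momenta $p'$ and $p''$, whose energies sum to $2F$. Thus $f$ is midpoint concave. Being nonnegative, it is concave and nondecreasing. Equation (4) gives $f(1)>0$.

For an upper bound, take the usual ring $\psi=\min(1,d)e^{i\Omega/2}$, $\phi=0$. Here $d$ is the distance to a horizontal circle of radius $R$, and $\Omega$ is the oriented solid angle it subtends. This field has $F=4\pi^2RL+O(R)$ and $P=p+O(R)$. Using (6) and concavity, we get

$$
f(p)\le4\pi^2RL+O(R),\qquad c_p=O(L/R),\tag{8}
$$

$$
|f(p')-f(p'')|\le2c_p|p'-p''|\qquad(p',p''\ge p/2).\tag{9}
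$$

**Lemma 2.** *Let $P(\Psi)=p$ be large and $D(\Psi)\le1$. Then $\Psi^\sharp=(\psi,|\phi|)$ has momentum $p+O(RL)$, and $D(\Psi^\sharp)\le D(\Psi)+CL^3/R$. There is also a field with $\phi\ge0$, $P=p$ and $D\le CL^3/R$.*

*Proof.* Let $K=\|\nabla\phi\|_2^2-\|\nabla|\phi|\|_2^2$. Both $K$ and $\|\phi\|_2^2$ are $O(RL)$. Passing to $\Psi^\sharp$ lowers $F$ by $\kappa K$ and changes $P$ by at most $\|\phi\|_2\sqrt K$. By (9),

$$0\le D(\Psi^\sharp)\le D(\Psi)-\kappa K+C\sqrt{KL^3/R}.$$

This proves the first statement. If $D(\Psi)\le1/R$, it also gives $K\le CL^3/R$, so $P$ changes by only $O(L^2)$. The dilation (6) restores $P=p$ at a cost $O(L^3/R)$. ∎

### B. Filled cores and conservation of the skyrmion number

Fields of finite energy need not be continuous, and a very small skyrmion costs very little energy. We therefore measure the charge after smoothing, as in Ref. [20]. Write $\tilde\Psi=g*\Psi$, where $g$ is a fixed nonnegative mollifier supported in $B_{1/2}$ and chosen below.

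**Theorem 2.** *There are constants $\delta,\rho,p_0>0$ such that every field in*

$$\mathcal O=\{\Psi\in\mathcal H:\ P>p_0,\ D<\delta\}$$

*satisfies $|\tilde\Psi|\ge2\rho$ everywhere. The integer $Q(\tilde\Psi)$ is locally constant on $\mathcal O$ and is conserved by (1) for all time.*

*Proof.* We first bound the local energy. Let $P(\Psi)=p$ and $D(\Psi)\le1$. Suppose that $\Psi'$ agrees with $\Psi$ outside a ball $B$ of fixed radius. For large $p$,

$$
F(\Psi;B)\le F(\Psi';B)+D(\Psi)+Cc_p\left(|B|+F(\Psi;B)\right).\tag{10}
$$

To see this, we may assume $F(\Psi';B)\le F(\Psi;B)$. The momentum density is at most $C(1+e)$ in modulus. The two momenta thus differ by at most $C(|B|+F(\Psi;B))<p/2$, and (9) gives (10).

Let $\Lambda=\sup_xF(\Psi;B_r(x))$, with $r$ an integer. Around any $x$, some shell of unit width between the radii $r$ and $2r$ has energy at most $C\Lambda/r$. Multiply $\Psi$ by a cutoff that rises from 0 to 1 across this shell. On the shell the new energy density is at most $C(1+e)$. Equation (10) gives

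$$\Lambda\le C\Lambda/r+Cr^3+Cc_p\Lambda .$$

Fixing $r$ large and then taking $p$ large, we obtain

$$
\sup_xF(\Psi;B_1(x))\le C_0 .\tag{11}
$$

Now take any sequence with $P(\Psi_k)\to\infty$ and $D(\Psi_k)\to0$. By (11), a subsequence converges to some $\Psi$, weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$. For $\Phi\in C_c^\infty$, the difference $F(\Psi_k+\Phi)-F(\Psi_k)$ is affine in $\nabla\Psi_k$ and at most cubic in $\Psi_k$. It therefore converges, and its limit is nonnegative by (10).

Thus $\Psi$ is an *entire minimizer*: no perturbation in $C_c^\infty$ lowers its energy. By Lemma 2, the same holds for $(\psi,|\phi|)$. Both are stationary solutions of (1) obeying (11).

The cubic nonlinearity is subcritical. Interior elliptic estimates therefore give one bound $\|\Psi\|_{C^2}\le C_1$ for all stationary solutions obeying (11). We choose $C_1$ to cover travelling waves of speed $|c|\le1$ as well.

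We claim that all entire minimizers obeying (11), with $\phi\ge0$, satisfy $|\Psi|\ge4\rho$ for a common $\rho\in(0,1/4]$. Otherwise, translation and compactness produce one with $\Psi(0)=0$. Its component $\phi\ge0$ solves a linear equation with bounded potential, so $\phi\equiv0$ by the strong maximum principle. Then $\psi$ is admissible in the definition of $\lambda_*$. The second variation in $\phi$ gives

$$\int\left[\kappa|\nabla\zeta|^2+(\lambda-\alpha\eta)\zeta^2\right]\ge0$$

for every $\zeta$. This contradicts $\lambda<\lambda_*$.

Choose $g$ supported in a ball of radius $\min(1/2,\rho/C_1)$. Every limit constructed above then has $|\tilde\Psi|\ge3\rho$. If no $\delta$ and $p_0$ worked, there would be a sequence as above with $|\tilde\Psi_k(0)|<2\rho$. Its limit would violate this bound.

Finally, $\|\tilde\Psi-\tilde\Psi'\|_\infty\le C\|\Psi-\Psi'\|_6$, so the degree is locally constant. The flow is continuous and preserves $\mathcal O$. ∎

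We now decrease $\delta$ so that $\delta\le\min(1,f(1))$ and so that $F\le2\delta$ implies $|\tilde\Psi-\Psi_\infty|<1$.

### C. Shape of the ring

Seen along $z$, every state of small excess is a singly quantized ring. As in Ref. [10], the reason is the isoperimetric inequality.

**Lemma 3.** *Let $P(\Psi)=p$ and $D(\Psi)\le1$. There is a disc $\mathbb D\subset\mathbb R^2$ of radius $R$ such that the following holds outside a set of points $a$ of area $o(R^2)$. On the vertical line through $a$ one has $|\tilde\psi|\ge1/2$, and the phase of $\tilde\psi$ winds $\mathbf 1_{\mathbb D}(a)$ times. Moreover,*

$$
\int|\nabla\psi|^2=(4\pi^2+o(1))RL .\tag{12}
$$

*Proof.* Put $w=\tilde\psi$. By (11), $w$ and $\nabla w$ are uniformly bounded. Poincaré's inequality gives

$$
0\le1-|w|^2-g*\eta\le C\int_{B_{1/2}(x)}|\nabla\psi|^2 .\tag{13}
$$

Together with (11), this yields $\int(1-|w|^2)^2\le CF$. Define

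$$\mu(a)=\int\left[|\nabla w|^2+L^{-1}(1-|w|^2)^2\right]dz .$$

Then $\int\mu\le\int|\nabla\psi|^2+O(R)\le4\pi^2RL+O(R)$.

*The winding function.* Take a smooth function $\sigma$ that vanishes near 0 and equals 1 on $[1/2,\infty)$. Set

$$m(a)=\frac1{2\pi}\int\sigma(|w|)\,\partial_z\arg w\,dz .$$

Since $w\to1$, this improper integral exists and defines a smooth function of compact support. It is the integer winding number on lines where $|w|\ge1/2$. On any other line $\int(1-|w|^2)^2dz\ge1/C$, so those lines occupy an area $O(RL)$.

For a horizontal unit vector $\nu$,

$$\partial_\nu m=\int J\,dz,\qquad J=\frac{\sigma'(|w|)}{2\pi|w|}\operatorname{Im}(\partial_\nu\bar w\,\partial_zw).$$

Hence $|\nabla m|\le C\mu$, and Sobolev's inequality gives $\|m\|_2\le CRL$.

The forms $2u\,dv$ and $\sigma\,d\arg w$ on the $w$-plane have the same integral around the unit circle. On bounded sets, their difference is therefore an exact form plus a form of size $O(|1-|w|^2|)$. It follows that $P(w,0)=2\pi\int m+O(F)$. Also $P(w,0)=p+O(F)$, by (5) and $\|\psi-w\|_2\le\|\nabla\psi\|_2$. Thus

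$$
\int m=\pi R^2+O(RL).\tag{14}
$$

*A sharp bound on its gradient.* We show that every planar vector field with $|X|\le1$ and $|\nabla X|\le CL^2/R$ satisfies

$$
\int X\cdot\nabla m\le\frac{1+o(1)}{2\pi L}\int\mu+O(R/L).\tag{15}
$$

This is a Jacobian estimate of the Jerrard–Soner type [21]. We use the vortex-ball bound of Ref. [22], Theorem 4.1, with lengths divided by $R$ and $\varepsilon=\sqrt{L/2}/R$. In our units it reads as follows. Suppose that on a planar domain

$$E=\int\left[|\nabla w|^2+L^{-1}(1-|w|^2)^2\right]\le L^{13}.$$

Then the part of $\{|w|\le1/2\}$ farther than $\sqrt L$ from the boundary is covered by finitely many disjoint discs of total radius $RL^{-8}$. The degrees of the discs that keep this distance from the boundary obey $\sum|d_i|\le(1+o(1))E/(2\pi L)$.

Tile the $a$-plane by squares $S$ of side $RL^{-4}$ and centre $a_S$. Take cutoffs $0\le\zeta_S\le1$ supported in $S$, with $|\nabla\zeta_S|\le CL^6/R$. They vanish within $RL^{-6}$ of $\partial S$ and equal 1 beyond twice that distance. Translate the grid so that these collars carry at most $CL^{-2}\int\mu$. Replacing $X$ by $\sum_S\zeta_SX(a_S)$ then changes the left side of (15) by $O(R/L)$.

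Slice each square into segments $I$ in the direction $\nu$ of $X(a_S)$. If $\int_I\mu\le L^{13}$, apply the vortex-ball bound to $I\times\mathbb R$, truncated far beyond the set $\{|w|\le1/2\}$. On the support of $\zeta_S$, the function $J$ vanishes outside the discs, and its integral over a disc is $d_i$. Replacing $\zeta_S$ by a constant on each disc gives

$$\left|\int_I\zeta_S\,\partial_\nu m\right|\le\left(\frac{1+o(1)}{2\pi L}+\frac C{L^2}\right)\int_I\mu .$$

The remaining segments, over all squares, cover an area at most $CRL^{-17}\int\mu\le CR^2L^{-16}$. On them we integrate by parts and use Cauchy–Schwarz. Their total contribution is at most $C(L^6/R)\|m\|_2\,RL^{-8}=O(R/L)$. This proves (15).

*The isoperimetric step.* Mollify $m$ on the scale $RL^{-2}$, which changes it by $O(R^2/L)$ in $L^1$. Divide lengths by $R$ and call the result $M$. By (14), (15) and the integrality of $m$ on good lines,

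$$\int|\nabla M|\le2\pi+o(1),\qquad\int M=\pi+o(1),\qquad\int\operatorname{dist}(M,\mathbb Z)=o(1).$$

Let $A(t)$ be the area of $\{M>t\}$ for $t>0$. The coarea formula and the isoperimetric inequality give $\int_0^\infty\sqrt A\le\sqrt\pi+o(1)$. In particular $A(t)\le C/t^2$. For $\tau<1/2$ we also have $\int_0^\tau A\le\tau A(1/2)+o(1)$.

Along a subsequence, $A$ tends to a constant $A_j$ on each interval $(j-1,j)$. The preceding bounds allow passage to the limit, giving

$$\sum_j\sqrt{A_j}\le\sqrt\pi,\qquad\sum_jA_j\ge\pi .$$

Since the $A_j$ are nonincreasing, $A_1=\pi$ and all the others vanish. Consequently $M$ is $L^1$-close to the indicator of $\{M>t\}$, uniformly for $1/4<t<3/4$. By coarea, one of these sets has perimeter $2\pi+o(1)$.

A planar set with area $\pi+o(1)$ and perimeter $2\pi+o(1)$ differs from a unit disc by area $o(1)$ [23]. Therefore $\|m-\mathbf 1_{\mathbb D}\|_1=o(R^2)$, which proves the statement on windings. We have also shown $\int|\nabla M|\ge2\pi-o(1)$. With (15) and (8), this gives (12). ∎

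## V. Stable vortons

**Theorem 3.** *Assume (2). There are $\gamma,p_1>0$ such that, for every $p=2\pi^2R^2\ge p_1$ and every integer $n$ with*

$$1\le|n|\le\gamma\sqrt R/\ln R,$$

*the energy attains its minimum on $\{\Psi\in\mathcal O:P=p,\ Q(\tilde\Psi)=n\}$. The set $\mathcal M$ of minimizers has the following properties.*

1. *Each $\Psi\in\mathcal M$ is smooth, and $\Psi(a,z-ct)$ solves (1) with $c=(1+o(1))\ln R/R$. Its energy is $(4\pi^2+o(1))R\ln R$.*
2. *Each $\Psi\in\mathcal M$ has $|\Psi|\ge\rho$ and $Q(\Psi)=n$. The component $\psi$ is a ring of radius $R$ in the sense of Lemma 3. The phase of $\phi$ has total winding $n$ along its core.*
3. *For each $\epsilon>0$ there is $\epsilon'>0$ such that every solution starting within $\epsilon'$ of $\mathcal M$ in $\mathcal H$ stays within $\epsilon$ of $\mathcal M$ for all time.*

The proof occupies the rest of this section.

### A. Twisting the ring

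We first show that the sector is not empty. Take the field of Lemma 2 with $\phi\ge0$, and thread a vertical vortex through $b\in\mathbb R^2$:

$$\Psi_b=(\psi,\tau_b\phi),\qquad\tau_b=e^{in\vartheta}\min\left(1,\frac{|a-b|}{|n|}\right),\qquad\vartheta=\arg(a-b).$$

The momentum is still $p$. Since $|\nabla\tau_b|\le\sqrt2$, Eq. (3) gives

$$F(\Psi_b)-F(\Psi)\le CG(b),\qquad G(b)=\int e(\Psi)\min\left(1,\frac{n^2}{|a-b|^2}\right)dx .$$

Fubini's theorem gives $\int_{\mathbb D}G\le Cn^2LF$. By Lemma 3, the points $b\in\mathbb D$ whose lines have winding one occupy an area at least $R^2$. One of them has $G(b)\le Cn^2L^2/R\le C\gamma^2$. For small $\gamma$ and large $p$,

$$
D(\Psi_b)\le C(n^2L^2+L^3)/R<\delta/2 .\tag{16}
$$

Thus $\Psi_b\in\mathcal O$.

The energy of $\Psi$ in the tube $|a-b|<2|n|$ is at most $4G(b)$. By (13), for small $\gamma$ we have $|\tilde\psi|\ge1/2$ on $|a-b|\le|n|$. The vortex lines of $\tilde\psi$ therefore lie outside this smaller tube.

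On those lines $g*(\tau_b\phi)$ is nonzero by Theorem 2. Its phase differs from $n\vartheta$ by at most $|n|\arcsin(1/2|n|)\le\pi/6$. Its total winding is thus $n$ times the linking number of the lines with the vertical line through $b$. Up to a fixed sign, that linking number is the winding of $\tilde\psi$ along the vertical line, which is one. Reversing $n$ if necessary, we obtain $Q(\tilde\Psi_b)=n$.

Hence the infimum $f_n$ of $F$ in the sector satisfies $f_n<f(p)+\delta/2$.

### B. Minimization at fixed skyrmion number

We use concentration compactness [24].

**Lemma 4.** *Let $\Psi_k\in\mathcal O$ satisfy $Q(\tilde\Psi_k)=n$, $P(\Psi_k)\to p$ and $F(\Psi_k)\to f_n$. After translations, a subsequence converges in $\mathcal H$ to a minimizer.*

*Proof.* Since $n\ne0$, the function $\tilde\psi_k$ has a zero, which we translate to the origin. Pass to a subsequence with $U_k\rightharpoonup U$.

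Choose integers $j_k\to\infty$ so slowly that the $L^2$ norm of $U_k-U$ on the ball of radius $8^{2j_k}$ tends to zero. Among the radii $8^j$ with $j_k\le j<2j_k$ there is one, $r_k$, for which

$$\int_{r_k<|x|<8r_k}\left(|\nabla U_k|^2+|U_k|^6+u_k^2+|\phi_k|^2\right)\to0 .$$

Let $\zeta$ be a cutoff equal to 1 on $B_1$ and supported in $B_2$. Define an inner piece $\zeta(x/r_k)U_k$ and an outer piece $[1-\zeta(x/4r_k)]U_k$. The gradients of the cutoffs are bounded in $L^3$. By Hölder's inequality, the energies and momenta of the pieces add up to those of $\Psi_k$, with errors tending to zero as $k\to\infty$.

After smoothing, the two pieces differ from $\Psi_\infty$ on disjoint sets, and together they approximate $\tilde\Psi_k$ uniformly. Their degrees are therefore defined and sum to $n$.

Along a subsequence, let the piece of smaller momentum have limiting momentum $q\le p/2$ and limiting energy $E$. The other piece has limits $p-q$ and $f_n-E$. Hence

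$$
E+f(p-q)\le f_n<f(p)+\delta/2 .\tag{17}
$$

If $q\ge1$, concavity bounds the left side below by

$$f(q)+f(p-q)\ge f(1)+f(p-1)\ge f(p)+\delta-2c_p .$$

This contradicts (17) for large $p$. So $q<1$, and (17) gives $E\le\delta$. By the choice of $\delta$, this piece has degree zero. By (4), $|q|\le CE$.

The other piece has degree $n$. Dilate it continuously by (6) until its momentum is $p$. In the limit $k\to\infty$, its energy changes along the path by at most $3c_p|q|$, and $f(P)$ stays within $2c_p|q|$ of $f(p)$. For large $p$ we have $5c_p|q|\le E/2$.

The whole path therefore lies in $\mathcal O$ for large $k$, and its endpoint has degree $n$. This gives $f_n\le f_n-E/2$, so $E=0$.

The inner piece has energy bounded below, because $\tilde\psi_k(0)=0$. It is thus the outer piece that tends to zero in $\mathcal H$. Consequently $u_k\to u$ and $\phi_k\to\phi$ in $L^2(\mathbb R^3)$, and $\tilde\Psi_k\to\tilde\Psi$ uniformly.

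The limit has $P=p$ and degree $n$. Lower semicontinuity gives $F\le f_n$, so it lies in $\mathcal O$ and is a minimizer. Equality of the energies forces strong convergence of the gradients, and hence convergence in $\mathcal H$. ∎

### C. Propagation and stability

The set $\mathcal O$ is open, and the degree is locally constant on it. A minimizer is therefore a local minimum of $F$ at fixed $P$ under all small $H^1$ perturbations. By (5), $P'\ne0$ there, so $F'=cP'$ for some real $c$. This is the equation for a travelling wave $\Psi(a,z-ct)$, and elliptic regularity makes $\Psi$ smooth.

Apply $F'=cP'$ to the deformations generated by $(a,0)$ and $(0,z)$, cut off at a large radius. The energy density and the currents $u\nabla v$ and $\bar\phi\nabla\phi$ are integrable, so the cutoff can be removed. The results are

$$cp=F_z+\int W,\qquad F_z=F_\perp+\int W .$$

Thus $cp=F/2+\int W$. Equations (8) and (12) give $F=(4\pi^2+o(1))RL$ and $\int W=o(RL)$. This proves property 1.

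In particular $|c|\le1$, so the bound $C_1$ of Sec. IV B applies. It gives $|\Psi-\tilde\Psi|\le\rho\le1/4$. Hence $|\Psi|\ge\rho$, and the segment from $\Psi$ to $\tilde\Psi$ avoids zero. The windings in Lemma 3 are also the same for $\psi$ and $\tilde\psi$. With Sec. II C, this proves property 2.

For property 3 we follow Cazenave and Lions [24]. By Lemma 4, $\mathcal M$ is compact up to translations. Suppose that initial data $\Psi_k(0)$ approach $\mathcal M$, while $\Psi_k(t_k)$ stays a distance $\epsilon$ away. For large $k$ the data lie in $\mathcal O$ with degree $n$, and their energies and momenta tend to $f_n$ and $p$. By Theorem 2 and the conservation laws, the same holds for $\Psi_k(t_k)$. Lemma 4 gives a contradiction. This completes the proof of Theorem 3. ∎

## VI. Summary and discussion

We have treated the creation and the stability of vortons in the full GP equations. An annihilating wall pair acquires the skyrmion number (7), which can be selected by bending the walls. For each nonzero value of this number and every sufficiently large momentum, there is a stable family of travelling vortons with that charge and momentum.

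The mechanism is a comparison of two energies. Emptying the core at any point costs at least $\delta$, however large the ring is. Twisting the ring $n$ times costs at most the amount in (16), which tends to zero as the ring grows. Momentum conservation prevents shrinking, so phase separation is not needed. The protection also extends beyond small perturbations of a solution, since every state in $\mathcal O$ keeps its smoothed skyrmion number forever.

Several questions remain open. Theorem 1 concerns short times. A wide wall pair has a large excess energy, and we have not proved that radiation or cooling carries it into $\mathcal O$ with its charge intact. We have not shown that the minimizers are unique or axisymmetric, so the stability statement concerns the set $\mathcal M$. The constants $\delta$, $\gamma$ and $p_1$ are not explicit, and neither is the width of the phase-separated range near the $SU(2)$ symmetric point. The skyrmions at rest of Ref. [5] lie outside the regime treated here.
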